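# GRAVITY, MINIMAL COUPLING AND THE UNIQUENESS OF THE ACTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimal coupling can be applied to the Dirac action or to the Dirac equation, and the two procedures agree only when the torsion has zero trace. Lasenby, Doran and Gull asserted that this requirement fixes the gravitational action up to a cosmological constant. Topological terms aside, the assertion is proved here for every Lagrangian that is an analytic function of the curvature. It is proved in a stronger form than was proposed, since all the field equations, and any finite number of their derivatives, may be used in deducing the minimally-coupled equation. Higher-order curvature terms remain excluded when generic quadratic torsion terms are added. If arbitrary dependence on torsion is allowed the assertion is false. All first-order Lagrangians with the same contracted connection equation as the Ricci scalar are found, and they contain a free invariant function of 40 variables. Applications to quadratic theories, the spin-torsion interaction and spinless matter are discussed.

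# Part I — Foundations

## 1 Introduction

A gauge principle tells us which fields to introduce and how they couple to matter. It says much less about the action for the gauge fields themselves. In gravitation this freedom is particularly large, because any scalar formed from the curvature and torsion is an admissible Lagrangian [1, 2].

Can the coupling to matter remove this freedom? Lasenby, Doran & Gull [3] proposed that it can. The equation obtained from the minimally-coupled Dirac action differs from the minimally-coupled Dirac equation by a term in the torsion trace (see also Hehl & Datta [4]). When the Lagrangian is the Ricci scalar, the contracted connection equation sets this trace to zero. It is stated in [3] that no higher-order action behaves in this way, but the calculation there treats only the Ricci scalar.

Other authors have responded to the mismatch by examining the volume element [5] or the coupling prescription [6, 7]. Quadratic Lagrangians were studied by Obukhov *et al.* [8] and Lewis *et al.* [9], and models with non-dynamical torsion by Karananas *et al.* [10]. The uniqueness results of Lovelock [11] and of Mardones & Zanelli [12] have different hypotheses: the first excludes torsion, and the second admits only polynomials in forms with no Hodge dual. We know of no earlier determination of the actions allowed by the criterion of [3].

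In this paper we establish two results.

(i) Among analytic functions of the curvature, the criterion admits only the Ricci scalar, a cosmological constant and two topological terms. This holds even if the minimally-coupled equation is only required to be a differential consequence of the complete system of field equations.

(ii) Among smooth functions of curvature and torsion, the argument of [3] works unchanged for an infinite-dimensional family of actions, which we determine completely.

We start by fixing conventions and giving the criterion a precise form. Result (ii) is the simpler and is derived next, followed by result (i). Part II contains applications. Two technical steps, and a translation into tensor notation, are given in appendices.

## 2 The gauge fields and their equations

### 2.1 Conventions

We use the spacetime algebra and the gauge fields $\bar h$, $\Omega$ and $\omega$ of [3]. Latin indices refer to the fixed frame $\gamma_a$, and $\gamma_{ab}=\gamma_a\wedge\gamma_b$. A 'complex' scalar is a scalar plus a pseudoscalar. Invariance always refers to the restricted Lorentz group, whose invariant tensors are built from $\eta_{ab}$ and $\varepsilon_{abcd}$, so parity violation is allowed. Departing from [3], we write $\nabla_a$ for the *torsion-free covariant* derivative, acting on all indices. A ring marks other torsion-free quantities.

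The contorsion $K_a=\omega(\gamma_a)-\mathring\omega(\gamma_a)$ splits into orthogonal parts,

$$K_a=\gamma_a\wedge v+I\,\gamma_a\wedge s+Q_a,\qquad \gamma^aQ_a=0. \tag{2.1}$$

The vector $v$ is proportional to the torsion trace, $s$ is the axial part and $Q$ is the tractionless part. The torsion and curvature are

$$T_{ab}=K_a\cdot\gamma_b-K_b\cdot\gamma_a,\qquad \mathcal R_{ab}=\mathring{\mathcal R}_{ab}+\nabla_aK_b-\nabla_bK_a+K_a\times K_b, \tag{2.2}$$

and $T$ and $K$ determine each other linearly.

For a linear function $p$, with $p_a=p(\gamma_a)$, define

$$[p]_{ab}=\gamma_b\wedge p_a-\gamma_a\wedge p_b .$$

The rule $B\times(x\wedge y)=(B\cdot x)\wedge y+x\wedge(B\cdot y)$ gives

$$(\gamma^a\wedge u)\times Q_a=Q(u),\qquad (\gamma_a\wedge u)\times(\gamma_b\wedge u)=-[\tau(u)]_{ab}, \tag{2.3}$$

where $\tau(u)_a=u_au-\tfrac12u^2\gamma_a$.

The 36 components of a curvature tensor decompose uniquely as [9]

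$$\mathcal R=W+[P]+I[M],\qquad M=N+f. \tag{2.4}$$

Here $W$ is a Weyl tensor ($\gamma^aW_{ab}=0$), $P$ and $N$ are symmetric, and $f$ is antisymmetric. If $p_a=B\cdot\gamma_a$ then $[p]_{ab}=-B\times\gamma_{ab}$. Adding $[p]$ to $\mathcal R$ therefore shifts $P$ when $p$ is symmetric, and shifts $f$ by the dual of $p$ when $p$ is antisymmetric. We call $W+I[N]$ the *Ricci-free part* of $\mathcal R$.

A Weyl tensor is a symmetric, traceless, complex-linear map on bivectors [3]. Generically it has three distinct eigenvalues, and it is then fixed by the half-turns about its three eigenbivectors.

### 2.2 The Ω-equation

The general gauge-invariant action with at most first derivatives is [1, 2]

$$S=\int|d^4x|\det(h)^{-1}\bigl(L(\mathcal R,K)-\kappa L_m\bigr).$$

Write $\delta L=\tfrac12H^{ab}\cdot\delta\mathcal R_{ab}+\Pi^a\cdot\delta K_a$. By (2.2), the gravitational side of the Ω-equation is

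$$E^b=\Pi^b-\nabla_aH^{ab}-K_a\times H^{ab}. \tag{2.5}$$

Its contraction $C=E^b\cdot\gamma_b$ is the variational derivative with respect to $v$. For any vector $u$,

$$u\cdot C=-u\cdot\nabla_aJ^a+H^{ab}\cdot\bigl(K_a\times(\gamma_b\wedge u)\bigr)+\Pi^b\cdot(\gamma_b\wedge u), \tag{2.6}$$

where $J^a=H^{ab}\cdot\gamma_b$ will be called the *current* of $L$. If $\delta_X$ denotes the derivative along $X$ in the space of curvature tensors, then

$$p_a\cdot J^a=\delta_{[p]}L. \tag{2.7}$$

For $L=\tfrac12\mathcal R_{\rm s}$, where $\mathcal R_{\rm s}=\gamma^{ba}\cdot\mathcal R_{ab}$ is the Ricci scalar, we find

$$E_{\rm R}^b=K_a\times\gamma^{ab}=2\gamma^b\wedge v+2I\gamma^b\wedge s-Q^b,\qquad C=-6v. \tag{2.8}$$

The Euler and Pontryagin terms combine into

$$L_{\rm top}=\tfrac14\varepsilon^{abcd}\langle w\,\mathcal R_{ab}\mathcal R_{cd}\rangle ,$$

with $w$ a complex constant. For this Lagrangian $E^b=0$, by the Bianchi identity.

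### 2.3 The consistency condition

The matter consists of finitely many classical Dirac fields of mass $m>0$. From (2.1), $D\psi=\mathring D\psi+\tfrac32(v+sI)\psi$. The Lagrangian of each field is therefore

$$\langle D\psi I\gamma_3\tilde\psi-m\psi\tilde\psi\rangle=\mathring L_m+3s\cdot\Sigma,\qquad \Sigma I=\tfrac12\psi I\gamma_3\tilde\psi .$$

Neither $v$ nor $Q$ appears, so the corresponding parts of $E$ have no source. Varying $\psi$ gives

$$\bigl(D-\tfrac32v\bigr)\psi I\gamma_3=m\psi ,$$

which is the minimally-coupled equation precisely when $v\psi=0$.

We call $L$ *consistent* if there is an integer $r$, independent of the number of Dirac fields, with the following property. Whenever all the field equations and their derivatives up to order $r$ hold at a point, the minimally-coupled Dirac equations hold at that point.

The argument of [3] is the special case that uses only the undifferentiated equation $C=0$. Since $r$ is arbitrary, it does not matter whether $(\bar h,\Omega)$ or $(\bar h,K)$ are taken as the independent fields.

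## 3 The contracted equation

We first find all smooth $L(\mathcal R,K)$ for which $C$ depends on $\mathcal R$ and $K$ but not on their derivatives.

Let $X^i_{bc}$ stand for the ten antisymmetric arrays of components of $\mathcal R_{bc}$ and $T_{bc}$. Add to $\Omega_\mu$ and to $h^{-1}(e_\mu)$ constant multiples of $(k\cdot x)^2$. At the origin this leaves $X$ unchanged, and changes $\nabla_aX^i_{bc}$ by $k_a(k_bA^i_c-k_cA^i_b)$, with $A^i$ arbitrary. By (2.6), $C$ is unaffected only if $\partial J^a/\partial X^i_{bc}$ is antisymmetric in $a,b$, and hence in $a,b,c$.

The second derivative $\partial^2J^a/\partial X^i_{bc}\partial X^l_{de}$ is then antisymmetric in $a,b,c$ and in $a,d,e$. It is therefore antisymmetric in five indices, and vanishes. (This type of argument goes back to Lovelock [11]; see also Olver [13].) So $J$ is affine in $\mathcal R$ and $T$. There are no invariant tensors of odd rank, so $T$ cannot appear, and invariance leaves

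$$p_a\cdot J^a=-3\lambda\,{\rm tr}\,p+\varepsilon^{abcd}\langle w\,\gamma_b\wedge p_a\,\mathcal R_{cd}\rangle$$

with $\lambda$ and $w$ constant. This is the current of $\tfrac12\lambda\mathcal R_{\rm s}+L_{\rm top}$. By (2.7), the rest of $L$ depends only on $K$ and the Ricci-free part of $\mathcal R$.

Now let $\mathcal R^\natural$ be the curvature of $\omega(a)-a\wedge v$. This connection is familiar from Weyl-covariant theories [14, 15]. Equations (2.2) and (2.3) give

$$\mathcal R_{ab}=\mathcal R^\natural_{ab}+T_{ab}\wedge v+[p]_{ab}$$

for a certain $p$, which contains all the derivatives of $v$. We define

$$\mathcal Z=\text{Ricci-free part of }\ \mathcal R_{ab}-T_{ab}\wedge v . \tag{3.1}$$

This is a polynomial in $\mathcal R$ and $K$. It is also the Ricci-free part of $\mathcal R^\natural$, so it is unchanged when $v$ is varied at fixed $\bar h$, $s$ and $Q$. Using $\mathcal Z$ as a variable we obtain

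$$L=\tfrac12\lambda\mathcal R_{\rm s}+L_{\rm top}+Y(\mathcal Z,s,Q,v),\qquad C=-6\lambda v+\partial_vY. \tag{3.2}$$

Conversely, $C$ is free of derivatives for every invariant function $Y$. Setting $C=-6v$ and integrating gives result (ii).

*A Lagrangian has the same contracted Ω-equation as $\tfrac12\mathcal R_{\rm s}$ if and only if*

$$L=\tfrac12\lambda\mathcal R_{\rm s}+3(\lambda-1)v^2+L_{\rm top}+Y_0(\mathcal Z,s,Q), \tag{3.3}$$

*where $Y_0$ is any invariant function of its $20+4+16$ arguments. All these Lagrangians are consistent.*

## 4 Uniqueness of the action

We now allow the full definition of consistency, and consider

$$L=F(\mathcal R)+U(K),\qquad F=\sum_{j\ge0}F_j .$$

Here $F$ is analytic on a connected neighbourhood of $\mathcal R=0$, $F_j$ is homogeneous of degree $j$, and $U$ is an invariant quadratic form. We write $E_j$ and $C_j$ for the contributions of $F_j$, $j\ge2$.

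The terms $F_1+U$ contribute an expression $E_{\rm lin}$ which is linear in $K$. By invariance its vector part is $\gamma^b\wedge(\alpha_1v+\alpha_2s)$ and its tractionless part is $zQ^b$, with $\alpha_1,\alpha_2$ real and $z$ complex. When $U\ne0$ we assume that $z\neq0$.

When $U=0$ no assumption is needed. The general linear term is $F_1=\tfrac12\langle(c_1+c_2I)\gamma^{ba}\mathcal R_{ab}\rangle$, and (2.8) gives

$$\alpha_1=2c_1,\qquad\alpha_2=-2c_2,\qquad z=-(c_1+c_2I). \tag{4.1}$$

We will see that consistency forces $\alpha_1\ne0$, and hence $z\neq0$.

### 4.1 Slowly varying fields

Suppose that $L$ is consistent. We may take $r\ge2$. Appendix A shows that Dirac fields can supply, to order $r$, any sources allowed by the conservation laws. This has the following consequence.

*If the Taylor coefficients of $\bar h$ and $s$, up to a fixed order, are close to those of $\bar h=1$, $s=0$, and if the vector and tractionless parts of $E$ vanish to order $r$ at the origin, then $v(0)=0$.*

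First take $\Omega=0$ and $\bar h(a)=e^{k\cdot x}a$, with $k$ small and non-zero. Then $\mathcal R$, $s$ and $Q$ vanish, $E=E_{\rm lin}$, and $v\ne0$. It follows that $\alpha_1\ne0$.

Next take arbitrary smooth $\bar h$ and $s$, with $\bar h=1$ at the origin, and let $v$ and $Q$ be polynomials of degree at most $r$. For the rescaled fields $\bar h(a;tx)$ and $tK(tx)$ we have, in terms of the unscaled ones,

$$E/t=E_{\rm lin}+\sum_{j\ge2}t^{2j-2}E_j .$$

Require the vector and tractionless parts to vanish to order $r$. This gives as many equations as there are coefficients in $v$ and $Q$, and at $t=0$ the system is linear and invertible. The implicit function theorem provides a solution for small $t$, and consistency demands that $v(0)=0$ for all small $t$. At leading order this gives $\alpha_2=0$.

Suppose that some $F_j$ with $j\ge2$ is neither zero nor topological, and let $F_n$ be the first. Then $v$ and $Q$ are $O(t^{2n-2})$. The leading coefficient of $v$ is proportional to $C_n$, so

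$$C_n=0\qquad\text{when }v=Q=0. \tag{4.2}$$

Since $\bar h$ and $s$ are arbitrary, this holds at every point. The leading coefficient of $Q$ agrees to order $r$ with

$$Q_{(n)}=-z^{-1}(\text{tractionless part of }E_n).$$

Let $C_n'$ be the linearisation of $C_n$ in $Q$, a differential operator of order at most two. Only two terms contribute to $v(0)$ at order $t^{4n-4}$, and they give

$$C_{2n-1}=-C_n'\bigl(Q_{(n)}\bigr)\qquad\text{when }v=Q=0. \tag{4.3}$$

We will show that the identities (4.2) and (4.3) cannot both hold.

### 4.2 Fields with axial torsion

When $v=Q=0$, equations (2.2) and (2.3) give

$$\mathcal R=R+I[M],\qquad R=W+[P]=\mathring{\mathcal R}+[\tau(s)],\qquad M_a=\nabla_as . \tag{4.4}$$

At a point we can prescribe $R$, $M$, $s$ and $\nabla_{(a}M_{b)}$ freely, together with any $\nabla\mathring{\mathcal R}$ obeying the Bianchi identities. For a term $F_j$ with current $J$, equation (2.6) becomes

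$$u\cdot C_j=-u\cdot\nabla_aJ^a-\delta_{I[\tau']}F_j,\qquad \tau'_a=s_au+u_as-(s\cdot u)\gamma_a . \tag{4.5}$$

The last term is a derivative with respect to $N$, and the tensors $\tau'$ span all symmetric tensors.

For a simple bivector $B$ define $(R_B)_{ab}=(B\cdot\gamma_{ab})B$. These tensors span the possible $R$, because sectional curvatures determine a Riemann tensor. The choice $\nabla_a\mathring{\mathcal R}=k_aR_B$ is allowed whenever $k\wedge B=0$.

Suppose that $C_j$ depends only on $W$, $\nabla W$ and $s$. Set $s=0$ at the point, and choose in turn $\nabla_aM_b=k_ak_b\,y$, with $y$ any vector, and $\nabla_a\mathring{\mathcal R}=k_aR_B$. We obtain

$$\partial J^a/\partial M_{bc}\ \text{ is antisymmetric in }a,b, \tag{4.6}$$

$$k_a\,\delta_{R_B}J^a\ \text{ is independent of }P\text{ and }M\quad(k\wedge B=0). \tag{4.7}$$

These conditions are analysed in Appendix B. *For $j\ge3$ the current is independent of $M$. For $j=2$ its dependence on $M$ is fixed by one complex constant.*

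### 4.3 The first identity

Equation (4.2) satisfies this hypothesis, and the expression in (4.7) is then zero. If $n\ge3$, the current is a polynomial of degree at least two in $R$. Polarise it and evaluate it on $R_{B_1},R_{B_2},\dots$ The result is orthogonal, in the index $a$, to both planes $B_1$ and $B_2$. These generically span spacetime, so $J=0$.

If $n=2$, the part of $J$ linear in $R$ is divergence-free, and so is a multiple of the Einstein tensor. The possible currents therefore span at most three real dimensions. Two come from $L_{\rm top}$. To find the third, define

$$\mathcal A=\tfrac12\gamma^{ab}\times\mathcal R_{ab},\qquad\Phi=\tfrac12\mathcal A\cdot\mathcal A .$$

The bivector $\mathcal A$ represents the antisymmetric part of the Ricci tensor. The Jacobi identity gives $\mathcal A=\nabla_bE_{\rm R}^b+K_b\times E_{\rm R}^b$, so by (2.3) and (2.8), for arbitrary fields,

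$$\mathcal A=2\nabla\wedge v+2I\nabla\wedge s-\nabla_bQ^b-3Q(v)-3IQ(s). \tag{4.8}$$

For $u$ of compact support, with the invariant measure understood, it follows that

$$\int u\cdot C_\Phi=\int\mathcal A\cdot\bigl(2\nabla\wedge u-3Q(u)\bigr). \tag{4.9}$$

When $v=Q=0$ we have $\nabla\cdot\mathcal A=0$, so $\Phi$ satisfies (4.2). Its current $2\mathcal A\cdot\gamma^a$ is traceless, whereas every non-zero topological current has a non-zero trace. The three currents are therefore independent.

After subtracting these terms we have $J=0$ in every case, so the remainder is independent of $P$ and $f$. By (4.2) and (4.5) it is also independent of $N$. Up to a topological term we conclude that

$$F_n=\beta\,\Phi+F_W(W), \tag{4.10}$$

where $\beta=0$ unless $n=2$.

### 4.4 The antisymmetric Ricci term

Suppose that $\beta\neq0$. We test (4.3) on conformally flat $\bar h$, where $W=0$. The term $F_W$ then contributes neither to $Q_{(2)}$ nor to $C_2'$, as equations (4.15) below show.

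Put $\varphi=\nabla\wedge s$, $\theta=\nabla\cdot s$ and $\nabla^\pm_a=\nabla_a\pm3Is_a$, so that $\mathcal A=2I\varphi$. Varying $Q$ in (4.8) gives $Q_{(2)}=-\beta z^{-1}q$, where $q$ is the tractionless part of $\nabla_b^-\mathcal A$:

$$q^b=\tfrac23\nabla^{-b}\mathcal A-\tfrac13\gamma^{bc}\times\nabla^-_c\mathcal A .$$

On linearising (4.9) in $Q$, the identity (4.3) becomes

$$\int u\cdot C_3=-\beta^2\int\Bigl\langle z^{-1}\bigl(2(\nabla^+_bq^b)\,\nabla\wedge u+3\mathcal A\,q(u)\bigr)\Bigr\rangle . \tag{4.11}$$

To evaluate this we need the commutator term. With $\mathring{\mathcal R}=[\mathring P]$,

$$\gamma^{bc}\times\nabla_b\nabla_c\mathcal A=\tfrac12\gamma^{bc}\times(\mathring{\mathcal R}_{bc}\times\mathcal A)=2\,{\rm tr}\mathring P\,\mathcal A .$$

The traceless part of $\mathring P$ drops out, since its only covariant action on bivectors anticommutes with $I$. The coefficient follows from $\tfrac12\gamma^{bc}\times(\gamma_{bc}\times\mathcal A)=-4\mathcal A$.

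Equation (4.4) gives ${\rm tr}\mathring P={\rm tr}P+s^2$. Expanding $\nabla_b^+q^b$ produces a term $(6s^2-2\,{\rm tr}\mathring P)\mathcal A$, and the full result is

$$\nabla^+_bq^b=\tfrac23\nabla\cdot(\nabla\wedge\mathcal A)+(4s^2-2\,{\rm tr}P)\mathcal A+4\theta\varphi+4(s\wedge\nabla)\times\varphi . \tag{4.12}$$

We now compare three classes of terms in (4.11).

**Terms linear in $s$, with $\bar h=1$.** There are none on the left. On the right, a pseudoscalar part of $z^{-1}$ would produce $\nabla^2\nabla\cdot\varphi$, which is not identically zero. So $z$ is real. The first term of (4.12) is divergence-free, and can now be dropped for any $\bar h$.

**Terms quadratic in $s$, with $\bar h=1$.** Since $\nabla\wedge\varphi=0$, any vector field $y$ satisfies

$$(y\wedge\nabla)\times\varphi=\gamma^a\cdot(\nabla_ay\wedge\varphi)-\nabla\cdot(y\wedge\varphi).$$

The last term integrates to zero against $\varphi$ and against $\nabla\wedge u$. Apply this with $y=s$ and with $y=u$, and integrate $u\cdot\nabla(\mathcal A\cdot\mathcal A)$ by parts. The right-hand side of (4.11) takes the form $\int\tilde J^a\cdot\nabla_au$, where $\tilde J$ is quadratic in $M$ and its symmetric part involves only $f$.

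The part of the current of $F_3$ quadratic in $M$ therefore differs from $\tilde J$ by a solution of (4.6). Such a solution is the $w_3$ term of (B.1). Its $\varepsilon$-free part is proportional to $\delta^{abc}_{def}\,p_a{}^dM_b{}^eM_c{}^f$, which for symmetric $p$ is unchanged by transposing $M$, and so is even in $f$. It follows that

$$F_3\ \text{contains no term }\ {\rm tr}(PNf). \tag{4.13}$$

**Terms odd in $s$ and containing one $\varepsilon$.** These must balance separately, as is seen by reversing $s$ and by reflecting the fields. On the right of (4.11) they arise from $(4s^2-2\,{\rm tr}P)\mathcal A$ and from a multiple of $(u\cdot s)\langle I\mathcal A^2\rangle$.

On the left we use (4.5) and list the cubic invariants of $P$, $N$ and $f$. A derivative with respect to $P$ or $N$ contributes only if the invariant contains $\varepsilon$ and is odd in $M$. The only such invariant is ${\rm tr}N\,\langle I\varphi^2\rangle$.

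A derivative with respect to $f$ enters the current through its dual. It contributes only if the invariant is free of $\varepsilon$ and even in $M$. The possibilities are ${\rm tr}P\,{\rm tr}f^2$, ${\rm tr}(Pf^2)$ and ${\rm tr}(PNf)$, and the last is excluded by (4.13).

Taking the dual, and dividing by the non-zero coefficient of the $s^2$ term, we arrive at

$$\nabla\wedge\bigl((s^2+a_1{\rm tr}P)\varphi+a_2P\{\varphi\}\bigr)+a_3\,s\cdot(\varphi\wedge\varphi)=0, \tag{4.14}$$

where the $a_i$ are constants and $P\{x\wedge y\}=P(x)\wedge y+x\wedge P(y)$.

At a point where $s=\varphi=0$, choose $\nabla_a\varphi=k_a\,k\wedge y$. This gives $a_2\,k\wedge P(k)\wedge y=0$, so $a_2=0$. Keeping $s=0$ we then have $a_1\nabla{\rm tr}P\wedge\varphi=0$, so $a_1=0$. The only remaining term containing $N$ is $2N(s)\wedge\varphi$, which is not identically zero. This is a contradiction, so $\beta=0$.

### 4.5 The Weyl terms

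We are left with $F_n=F_W(W)$, whose gradient $H$ is itself a Weyl tensor. Equations (2.3), (2.5) and (2.6) give

$$u\cdot C_n=Q_b\cdot H(\gamma^b\wedge u),\qquad Q_{(n)}^b=z^{-1}(\nabla_a+Is_a)H^{ab}, \tag{4.15}$$

the first of which holds for arbitrary fields. By (4.3), $C_{2n-1}$ depends only on $W$, $\nabla W$ and $s$. Section 4.2 then shows that the current $J$ of $F_{2n-1}$ is independent of $M$.

The antisymmetric part of $J$ is dual to $\partial F_{2n-1}/\partial f$. By the equality of mixed derivatives it is independent of $P$, so it is a covariant bivector function of $W$. The three half-turns that fix a generic $W$ fix no non-zero bivector, so this function vanishes. Hence $J^{ab}$ is symmetric and $F_{2n-1}$ is independent of $f$.

We next show that $G^{ab,cd}=\partial J^{ab}/\partial P_{cd}$ vanishes. Take $\nabla\mathring{\mathcal R}=0$ at the point, so that $\nabla_aP=\nabla_a\tau(s)$. The terms in (4.5) that contain $f$ must cancel, which requires

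$$2G^{ab,cd}f_{ac}s_d-\rho^{ab}f_{ac}s^c=0,\qquad\rho^{ab}=G^{ab,cd}\eta_{cd}.$$

Thus $G^{ab,cd}-\tfrac12\rho^{ab}\eta^{cd}$ is symmetric in $a,c$, and so is totally symmetric. Since $G$ is a Hessian, $\rho^{ab}\eta^{cd}=\rho^{cd}\eta^{ab}$, and hence $\rho^{ab}=\chi\eta^{ab}$ for some function $\chi(R)$.

The choice $s=0$, $\nabla W=0$, $\nabla_aP_{bc}=k_ak_bk_c$ gives $G^{ab,cd}k_ak_ck_d=0$. This fixes the totally symmetric part, leaving

$$G^{ab,cd}=\tfrac16\chi\,\bigl(2\eta^{ab}\eta^{cd}-\eta^{ac}\eta^{bd}-\eta^{ad}\eta^{bc}\bigr).$$

Differentiating (4.7) with respect to $P$ now gives $\delta_{R_B}\chi=0$, so $\chi$ is constant. It is homogeneous of degree $2n-3>0$, so it is zero. Therefore $J$ depends on $W$ alone.

Finally, set $s=0$ and $\nabla_a\mathring{\mathcal R}=k_aR_B$ in (4.3). With $V=\delta_{R_B}H$ we obtain

$$k_au_b\,\delta_{R_B}J^{ab}=\bigl\langle z^{-1}V(k\wedge\gamma_b)\,H(\gamma^b\wedge u)\bigr\rangle\qquad(k\wedge B=0). \tag{4.16}$$

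Both sides involve only the Weyl part of $R_B$. The Weyl part of $R_{IB}$ is its negative, because $(IB)\cdot W(IB)=-B\cdot W(B)$ for every Weyl tensor. So (4.16) also holds for $k$ in the plane $IB$. For non-null $B$ the two planes span spacetime, and (4.16) holds for all $k$.

The left-hand side is symmetric in $k$ and $u$. The map $z^{-1}(HV-VH)$ is complex-linear and antisymmetric, so it has the form $B_0\times$ for some bivector $B_0$. Antisymmetrising (4.16) gives

$$0=(u\wedge\gamma^b)\cdot\bigl(B_0\times(k\wedge\gamma_b)\bigr)=-2u\cdot(B_0\cdot k).$$

Hence $B_0=0$, and by linearity $H$ commutes with $\delta_XH$ for every $X$.

At a generic $W$ the half-turns show that $H$ is diagonal in the eigenframe of $W$, with entries $\nu_i$. Let $X$ be the change in $W$ under an infinitesimal rotation $\Gamma$ that mixes directions $i$ and $l$. Then $\delta_XH=[\Gamma,H]$, and $[H,[\Gamma,H]]=0$ gives $(\nu_i-\nu_l)^2=0$. Since $H$ is traceless, it vanishes. So $F_W=0$, contrary to the choice of $n$.

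Conversely, if $F$ has no higher terms except topological ones, and $\alpha_1\neq0=\alpha_2$, the vector part of the Ω-equation reads $v=0$. This completes the proof of result (i).

*The Lagrangian $F(\mathcal R)+U(K)$, with $z\neq0$, is consistent if and only if $F=F_0+F_1+L_{\rm top}$, $\alpha_1\ne0$ and $\alpha_2=0$. An analytic function of the curvature alone is consistent if and only if*

$$L=\tfrac12c_1\mathcal R_{\rm s}-\Lambda+L_{\rm top},\qquad c_1\ne0. \tag{4.17}$$

# Part II — Applications

## 5 Consequences for gravitational theories

### 5.1 Quadratic Lagrangians

The usual Lagrangians of Poincaré gauge theory are of the type treated in Section 4. They contain eight independent non-topological curvature-squared terms [9]. If $z\ne0$, consistency removes all eight, and no choice of cubic or higher curvature terms can restore any of them.

The term $c_2$ in (4.1) is the Holst term, through which spin is known to generate a torsion trace [16]. It is allowed only if $U$ cancels its contribution to $\alpha_2$.

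### 5.2 The spin-torsion interaction

The Nieh–Yan density [17] $\theta=\nabla\cdot s$ is a polynomial in the field strengths, since (2.2) gives

$$6\theta I=\gamma^{ab}\wedge(\mathcal R_{ab}-K_a\times K_b).$$

It is unchanged when $v$ is varied, so the Lagrangian

$$L=\tfrac12\mathcal R_{\rm s}-\Lambda+\zeta s^2-3\theta^2/\mu^2$$

belongs to the family (3.3). Its Ω-equation gives $v=Q=0$ and

$$(6+2\zeta)s+6\mu^{-2}\nabla\theta=3\kappa\Sigma .$$

The constant $\zeta$ changes the strength of the spin-torsion interaction. For $\zeta=0$, taking the divergence gives

$$(\nabla^2+\mu^2)\theta=\tfrac12\kappa\mu^2\,\nabla\cdot\Sigma ,$$

so the torsion propagates. This model is not new: He, Hong & Mukaida [18] show that, without fermions, it is general relativity with a canonical massive scalar. It satisfies the criterion of [3] exactly, so that criterion does not fix the spin-torsion interaction once torsion may appear in the action.

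### 5.3 Spinless matter

The proof in Section 4 made repeated use of the axial torsion produced by spin. To see that this is unavoidable, introduce four auxiliary vectors $y_a$, with a potential of the type used in bimetric gravity [19]. Let $F(\mathcal R)$ be the stationary value, near $y_a=\gamma_a$, of

$$\varepsilon^{abcd}\Bigl\langle I\bigl(\tfrac12y_a\wedge y_b\wedge\mathcal R_{cd}+\tfrac14\mu\,y_a\wedge y_b\wedge y_c\wedge y_d-\mu\,y_a\wedge\gamma_b\wedge\gamma_{cd}\bigr)\Bigr\rangle ,\qquad\mu\ne0 .$$

At $\mathcal R=0$ the Hessian in $y$ is proportional to $({\rm tr}\,\delta y)^2-{\rm tr}(\delta y^2)$. This is non-degenerate, so $F$ is analytic. Its quadratic term is a non-zero form in the Ricci tensor alone, and so is not topological.

Without spin, the Ω-equation says that the frame $y_a$ has zero torsion. The stationarity condition is

$$\varepsilon^{abcd}\bigl(y_b\wedge\mathcal R_{cd}+\mu\,y_b\wedge y_c\wedge y_d\bigr)=\mu\,\varepsilon^{abcd}\gamma_b\wedge\gamma_{cd}.$$

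Apply $\nabla_a+K_a\times$ to both sides. The left-hand side vanishes by the torsion-free condition and the Bianchi identity. The right-hand side is a non-zero multiple of $I\,K_a\cdot\gamma^a=-3Iv$. This higher-order theory therefore has $v=0$ for all spinless matter, although it is not consistent for Dirac fields.

## 6 Conclusions

For Lagrangians that are analytic in the curvature, agreement between the two forms of minimal coupling does select the Ricci scalar. Neither the remaining field equations nor their derivatives provide an alternative. Once the action may depend freely on torsion, the original argument admits exactly the family (3.3).

Some questions remain open. Section 4 does not cover functions that are singular at zero curvature, or torsion terms tuned so that $z=0$. For general $L(\mathcal R,K)$ we have classified only the theories whose contracted equation is free of derivatives. Finally, inconsistency here means that no finite-order derivation of the minimally-coupled equation is valid for all numbers of Dirac fields. The configurations that show this solve the field equations to any prescribed order at a point, and we do not claim that they extend to exact solutions.

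## A Dirac fields with prescribed sources

Take $\bar h$, the coordinate components $s_\mu$, $v$ and $Q$ as the gravitational variables. Suppose that the $v$ and $Q$ equations hold to order $r$ at the origin. The Dirac equation derived from the action involves only $\bar h$ and $s$, and has formal power-series solutions for arbitrary data on $x^0=0$.

By rotation invariance, the antisymmetric part of the $\bar h$-equation follows from the $v$, $Q$ and Dirac equations. The remaining equations prescribe a symmetric stress-energy tensor $\Theta^{ab}$ and a spin vector $\Sigma$. By displacement invariance, the prescribed pair obeys, to order $r-1$, the same linear conservation law as the Dirac sources. The coefficients of this law depend only on $\bar h$ and $s$.

Let $\mathcal V$ be the space of Taylor polynomials of degree $r$ of pairs obeying this law. Let $\mathcal V'\subseteq\mathcal V$ consist of those produced by finitely many Dirac solutions. The map $\psi\mapsto\psi\gamma_1\gamma_0$ reverses the sign of the Dirac Lagrangian, and hence of both sources, so $\mathcal V'$ is a linear subspace.

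We first show that $\mathcal V'=\mathcal V$ when $\bar h=1$ and $s=0$, where the law is $\partial_a\Theta^{ab}=0$. By polarisation, the complexification of $\mathcal V'$ contains the interference terms of plane waves with momenta $\ell\pm k/2$. Here $k$ is any spacelike vector, and $\ell$ has any future timelike direction orthogonal to $k$. In matrix notation these terms are $e^{ik\cdot x}$ times

$$\Theta^{ab}\propto\ell^{(a}\,\bar u'\gamma^{b)}u,\qquad\Sigma^a\propto\bar u'\gamma^a\gamma_5u .$$

In the frame where $\ell=(\ell_0,\mathbf 0)$, the bilinears are the following $2\times2$ matrices on the spin states:

$$\bar u'\gamma^au=(2m,\ i\boldsymbol\sigma\times\mathbf k),\qquad\bar u'\gamma^a\gamma_5u=(0,\ 2\ell_0\boldsymbol\sigma_\perp+2m\boldsymbol\sigma_\parallel),$$

where $\perp$ and $\parallel$ refer to $\mathbf k$.

A linear functional on Taylor polynomials acts on these terms as $y_{ab}(k)\Theta^{ab}+y_a(k)\Sigma^a$, with polynomial coefficients of degree at most $r$. Suppose that it annihilates $\mathcal V'$. The trace over spin states gives $y_{ab}\ell^a\ell^b=0$ for all allowed $\ell$, so $y_{ab}=k_{(a}\xi_{b)}$. This term then drops out by conservation. It follows that $y_a$ has no spatial part in any of the allowed frames, so $y_a=0$.

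With no summation, $2k_ak_by_{ab}=k_a^2y_{bb}+k_b^2y_{aa}$ holds on an open set, and hence identically. So $k_a$ divides $y_{aa}$, and $\xi$ is a polynomial of degree at most $r-1$. The functional is therefore a combination of derivatives of the conservation law, and annihilates $\mathcal V$. This proves that $\mathcal V'=\mathcal V$ in the flat case.

Both spaces depend on finitely many Taylor coefficients of $\bar h$ and $s$. Under a small change in these, the dimension of the kernel $\mathcal V$ cannot rise and that of the span $\mathcal V'$ cannot fall. So they remain equal, and all the field equations can be satisfied to order $r$.

We may also add a solution with $\psi(0)=1$, together with $\psi\gamma_1\gamma_0$, since their sources cancel. Consistency then gives $v(0)=0$, as stated in Section 4.1.

## B Some results for conserved currents

Let $J(R,M)$ be a covariant polynomial satisfying (4.6) and (4.7). Consider its part of degree $i$ in $R$ and degree $l\ge1$ in $M$. Polarise it, and evaluate it on tensors $R_B$ and $M_b=k_by$. The result is orthogonal, in the index $a$, to each of the $i$ planes $B$ and each of the $l$ vectors $k$. It therefore vanishes if $2i+l\ge4$.

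For $i=0$, (4.6) makes the coefficients totally antisymmetric in $a$ and the first indices of the $M$'s. For $i=l=1$, the result is a scalar multiple of $\varepsilon^{abcd}k_bB_{cd}$. The four components of this vector have no common factor, so the multiplier is polynomial, and by its degree and symmetry it is bilinear in $B$ and $y$. Invariance now leaves the following $M$-dependent terms in $p_a\cdot J^a$:

$$\varepsilon^{abcd}\bigl\langle w_1\,p_a\wedge M_b\,\gamma_{cd}+w_2\,p_a\wedge M_b\,R_{cd}+w_3\,p_a\wedge\gamma_b\,M_c\wedge M_d+w_4I\,p_a\wedge M_b\wedge M_c\wedge M_d\bigr\rangle . \tag{B.1}$$

Here $w_1,w_2,w_3$ are complex and $w_4$ is real.

If $J$ is the current of a Lagrangian, (2.7) shows that $b(p,p')=p_a\cdot\delta_{[p']}J^a$ is symmetric. We apply this in three ways.

(i) Take $p$ and $p'$ symmetric, and consider the terms in $b$ linear in $M$. The pseudoscalar part of $w_2$ contributes symmetrically. The scalar part multiplies $2\varepsilon^{abcd}M_{bd}\,p_a\cdot p'_c$, which is antisymmetric in $p,p'$ and not identically zero. So $w_2$ is a pseudoscalar.

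(ii) Take $p$ and $p'$ antisymmetric, and consider the terms linear in $R$, with $R=R_{\gamma_{23}}$. Since $[p']$ shifts $M$ by the dual of $p'$, the $w_2$ term is proportional to $p_{01}p'_{23}$. This is not symmetric, so $w_2=0$.

(iii) Take $p$ to be the identity and $p'$ antisymmetric. Now $b(p',p)$ is independent of $M$, so the $w_3$ and $w_4$ terms, with this $p$, cannot depend on $f$. At $M=f$ the two parts of $w_3$ multiply the two independent quadratic invariants of $f$, so $w_3=0$. At $M=1+f$ the $w_4$ term is proportional to $4-{\rm tr}f^2$, so $w_4=0$.

Only $w_1$ survives, and it occurs only for a quadratic Lagrangian. This is the result used in Section 4.2.

## C Translation into tensor notation

A bivector $B=\tfrac12B^{cd}\gamma_{cd}$ corresponds to the matrix $B^c{}_d$. Then $B\cdot u$ is the action of this matrix on $u$, $B\times B'$ is the matrix commutator, and $B\cdot B'=\tfrac12{\rm tr}(BB')$. Multiplication by $I$ is the Hodge dual, for a suitable orientation. The bivectors $K_a$ and $\mathcal R_{ab}$ are the orthonormal-frame components of the usual contorsion one-form and curvature two-form.
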